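\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{exa}[lem]{Example}
\newtheorem{con}[lem]{Conjecture}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\vt}{\vartheta}

\begin{document}

\title{Standard Young Tableaux of Bounded Height and Closed Formulae}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the standard Young tableaux with at most $d$ rows by an explicit weighted sum of plane paths, valid for every $d$, and deduce the recurrences conjectured by Bergeron, Favreau and Krob in 1995. We then determine where closed formulae stop. The numbers can be written with nested sums and products if and only if $d=1,2,4$. More generally, we find for each $d$ the least order of recurrences from whose solutions they can be built. Their generating function can be written with generalized hypergeometric functions, of arbitrary order, if and only if $d\le 7$. The proof also shows that the lattice Green function of $\ZZ^k$ has no such expression for $k\ge 4$.
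\end{abstract}

\maketitle

\section{Introduction}

\subsection{Tableaux with at most $d$ rows}
Write the numbers $1,\dots,n$ in the diagram of a partition of $n$ so that they increase along rows and down columns. The result is a \emph{standard Young tableau} (SYT). Let $y_d(n)$ be the number of $n$-cell SYTs with at most $d$ rows. It is also the number of irreducible summands of the $GL_d$-module $(\CC^d)^{\otimes n}$, and the number of involutions of $\{1,\dots,n\}$ with no increasing subsequence of length $d+1$. Whenever $d$ is given, we put $k=\lfloor d/2\rfloor$.

Short formulae exist for small heights. With $C_n$ the Catalan numbers, Regev \cite{Regev} and Gouyou-Beauchamps \cite{Gouyou} found
\[
y_2(n)=\binom{n}{\lfloor n/2\rfloor},\qquad y_3(n)=\sum_i\binom{n}{2i}C_i,\qquad
y_4(n)=C_{\lfloor\frac{n+1}{2}\rfloor}C_{\lceil\frac{n+1}{2}\rceil},
\]
and a single sum for $y_5(n)$. For general $d$ there are the determinants of Gordon and Gessel \cite{Gessel}. Let $I_m=I_{-m}=\sum_j t^{m+2j}/(j!\,(m+j)!)$ for $m\ge0$, and let $Y_d=\sum_n y_d(n)t^n/n!$. Then
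\begin{equation}\label{eqn:Gessel}
Y_{2k}=\det[I_{i-j}+I_{i+j-1}]_{i,j=1}^k,\qquad
Y_{2k+1}=e^t\det[I_{i-j}-I_{i+j}]_{i,j=1}^k .
\end{equation}
Similarly, if $u_k(n)$ counts the permutations of $\{1,\dots,n\}$ with no increasing subsequence of length $k+1$, then $\sum_n u_k(n)t^{2n}/n!^2=\det[I_{i-j}]_{i,j=1}^k$. The lack of explicit formulae for larger heights is pointed out in \cite{EFHH} and in the survey \cite{Mishna}.

\subsection{Lattice paths and recurrences}
Eu, Fu, Hou and Hsu \cite{EFHH} gave a bijection between these tableaux and Motzkin paths with $k$ colors. Other path models are described in \cite{Kratt,Mishna}. All of them are walks in a cone whose dimension grows with $d$. On the side of recurrences, Bergeron, Favreau and Krob \cite{BFK} proposed the following.

\begin{con}\label{con:BFK}
There are polynomials $p_0,\dots,p_{k+1}$ of degree at most $k$ such that $\sum_{m=0}^{k+1}p_m(n)\,y_d(n-m)=0$, and
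\begin{enumerate}
\item[(i)] $p_0(n)=\prod_{j=1}^k\bigl(n+j(d-j)\bigr)$;
\item[(ii)] $p_m(n)$ is divisible by $(n-1)(n-2)\cdots(n-m+1)$;
\item[(iii)] $-p_1(n)=np_0(n)-(n-1)p_0(n-1)$ if $d$ is odd.
\end{enumerate}
\end{con}

Bergeron and Gascon \cite{BG} proved that $Y_d$ satisfies a linear differential equation of order at most $k+1$, and confirmed the recurrences for small $d$.

\subsection{Two kinds of closed formulae}
To prove that a formula does not exist, one has to say what a formula is. We use one notion for sequences and one for generating functions.

We identify complex sequences that agree for large $n$. For $r\ge1$, let $\E_r$ be the smallest ring of sequences that contains all solutions of linear recurrences of order at most $r$ over $\CC(n)$ and is closed under these operations:
\begin{enumerate}
\item[(E1)] indefinite summation, $a(n)\mapsto\sum_{i\le n}a(i)$;
\item[(E2)] substitution, $a(n)\mapsto a(sn+i)$, for integers $s\ge1$ and $i$;
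\item[(E3)] interlacing, which replaces $a$ by the sequence equal to $a(n/s)$ if $s\mid n$ and to $0$ otherwise.
\end{enumerate}
The ring $\E_1$ consists of the Liouvillian sequences of \cite{HS}, which are built from hypergeometric terms by nested indefinite sums, products and parity-type case distinctions. The ring $\E_2$, studied in \cite{BHT}, contains the Motzkin and Ap\'ery numbers as well.

A function of $x$ is \emph{hypergeometrically expressible} if it lies in a differential field of germs obtained from $\CC(x)$ by finitely many adjunctions of the following kinds:
\begin{enumerate}
\item[(H1)] a function $\phi(z(x))$, where $z$ is algebraic and $\phi$ solves the differential equation of a series ${}_pF_q$, with any $p,q$ and any complex parameters;
\item[(H2)] an algebraic element, an integral, or the exponential of an integral.
\end{enumerate}
For example, all nineteen transcendental D-finite models of small-step walks in the quarter plane have generating functions of this form \cite{BCHKP}.

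\subsection{Main results}
We first give a formula for all heights. For a word on $\{1,\dots,d\}$, let $h_i$ be the number of letters that occur an odd number of times among its first $i$ letters.

\begin{thm}\label{thm:formula}
For $d\ge1$ and $n\ge0$,
\[
y_d(n)=n!\sum_{\omega\in\{1,\dots,d\}^n}\ \prod_{i=1}^n\frac{1}{i+h_i(d-h_i)} .
\]
The words with $h_n=j$ contribute the number of tableaux with exactly $j$ rows of odd length.
\end{thm}

No ballot condition is imposed on the words. The summand depends only on the path $(h_0,\dots,h_n)$, so this is a weighted count of uncolored paths with steps $\pm1$ in the strip $0\le h\le d$.

\begin{thm}\label{thm:BFK}
Conjecture \ref{con:BFK} holds, with the polynomials $p_m$ given by \eqref{eqn:P} and \eqref{eqn:pm}. The least order of a linear recurrence for $y_d$ over $\CC(n)$ is $k$ if $4\mid d$, and $k+1$ otherwise.
\end{thm}

The next two theorems are our main results. Put $\rho(d)=(d+1)/2$ for odd $d$ and $\rho(d)=\lceil d/4\rceil$ for even $d$.

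\begin{thm}\label{thm:sequence}
We have $y_d\in\E_r$ if and only if $r\ge\rho(d)$. In particular, $y_d\in\E_1$ exactly for $d=1,2,4$, and $y_d\in\E_2$ exactly for $d=1,2,3,4,6,8$. Moreover, $u_k\in\E_r$ if and only if $r\ge\lceil k/2\rceil$.
\end{thm}

Let $w_k(n)$ count the closed simple walks of length $2n$ from the origin of $\ZZ^k$. The \emph{lattice Green function} of $\ZZ^k$ is $g_k(\xi)=\sum_n w_k(n)\xi^{-2n-1}$.

\begin{thm}\label{thm:function}
The series $\sum_n y_d(n)x^n$ is hypergeometrically expressible if and only if $d\le7$. The function $g_k$ is hypergeometrically expressible if and only if $k\le3$.
\end{thm}

Theorem \ref{thm:function} places no bound on the orders of the hypergeometric functions. It therefore cannot be proved by comparing the sizes of Galois groups. We compare local exponents along an unknown algebraic correspondence instead.

Theorems \ref{thm:formula}, \ref{thm:BFK}, \ref{thm:sequence} and \ref{thm:function} are proved in sections 2, 3, 4 and 5, respectively.

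\subsection{Related work}
\begin{itemize}
\item \emph{Matrix integrals.} Integrals over $O(d)$ were used to count these tableaux in \cite{BR,KLO}, and \cite{KLO} contains a double sum for $d=6$. Determinants for a fixed number of odd rows appear in \cite{HKKO}. The work closest to Theorems \ref{thm:formula} and \ref{thm:BFK} is that of Forrester and Wei \cite{FW}. They derive from Selberg integrals a first-order vector recurrence for $u_k$, and use it to correct and prove the bound on the order proposed in \cite{BFK} for permutations.
\item \emph{Galois theory.} Composition factors as an obstruction to solving by equations of lower order go back to Singer \cite{Singer}; see \cite{HS,BHT} for recurrences. Producing a rank-one element of the Lie algebra from local data is a method of Katz \cite{Katz}.
\item \emph{Green functions.} Joyce \cite{Joyce} expressed $g_3$ by elliptic integrals, and differential equations in higher dimensions are studied in \cite{Guttmann}. We know of no earlier proof that hypergeometric functions do not suffice there. Lemma \ref{lem:unique} is an elementary version of the uniqueness of a stable Hodge filtration; compare \cite{Simpson}.
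\end{itemize}

\section{The weighted paths}
Fix $d$. Let $v_j(n)$ count the $n$-cell SYTs with at most $d$ rows, exactly $j$ of which have odd length. We put $v_{-1}=v_{d+1}=0$.

\begin{pro}\label{pro:odd}
For $n\ge1$ and $0\le j\le d$,
\begin{equation}\label{eqn:odd}
\bigl(n+j(d-j)\bigr)v_j(n)=n\bigl[(d-j+1)v_{j-1}(n-1)+(j+1)v_{j+1}(n-1)\bigr].
\end{equation}
\end{pro}

\begin{proof}
Let $e_j(U)$ be the $j$th elementary symmetric function of the eigenvalues of $U\in O(d)$, and integrate against Haar probability measure. The integral of a Schur function $s_\mu$ is $1$ if $\mu$ has at most $d$ rows, all even, and is $0$ otherwise \cite[VII.3]{Mac}. By Pieri's rule, $e_je_1^n$ is the sum of $s_\mu$ over all pairs consisting of an $n$-cell SYT and a shape $\mu$ obtained by adding a vertical strip of $j$ cells to it. All rows of $\mu$ are even exactly when the strip adds one cell to each odd row. Hence
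\[
v_j(n)=\int e_je_1^n .
\]

For $a<b$, regard $X_{ab}=E_{ab}-E_{ba}$ as a left-invariant vector field. In the exterior power $\bigwedge^j\CC^d$, its square multiplies the basis vector indexed by a set $J$ by $-1$ if $J$ contains exactly one of $a,b$, and kills it otherwise. Since $e_j$ is the character of this representation,
\[
\sum_{a<b}X_{ab}^2\,e_j=-j(d-j)e_j .
\]
Next, $X_{ab}e_1=U_{ba}-U_{ab}$. So $\sum_{a<b}(X_{ab}e_1)X_{ab}$ is differentiation in the direction $U(U^T-U)=I-U^2$. In terms of the eigenvalues $x_i$,
\[
\sum_{a<b}(X_{ab}e_1)(X_{ab}e_j)=\sum_i(1-x_i^2)\frac{\partial e_j}{\partial x_i}
=(d-j+1)e_{j-1}+(j+1)e_{j+1}-e_1e_j .
\]
Integration by parts gives
\[
j(d-j)\int e_je_1^n=n\int e_1^{n-1}\bigl[(d-j+1)e_{j-1}+(j+1)e_{j+1}-e_1e_j\bigr],
\]
which is \eqref{eqn:odd}.
\end{proof}

A word with $h_{n-1}=j-1$ has $d-j+1$ extensions with $h_n=j$, and a word with $h_{n-1}=j+1$ has $j+1$ such extensions. Thus Theorem \ref{thm:formula} follows from \eqref{eqn:odd} by induction on $n$.

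\begin{exa}{\rm
Take $d=3$. For $n=0,1,2,3,4$ the vectors $(v_0,v_1,v_2,v_3)$ are
\[
(1,0,0,0),\quad(0,1,0,0),\quad(1,0,1,0),\quad(0,3,0,1),\quad(3,0,6,0).
\]
For instance, $v_2(4)=\frac46(2\cdot3+3\cdot1)=6$. The sums are the Motzkin numbers $1,1,2,4,9$.}
\end{exa}

The weights have a probabilistic meaning. Suppose that a queue initially holds $j\le d$ customers, and that $m$ more arrive at independent exponential times of rate $2$. While it holds $h\le d$ customers, one leaves at rate $h(d+1-h)$.

\begin{cor}
The probability that the queue never holds $d+1$ customers equals the probability that a uniform involution with $j$ fixed points and $m$ two-cycles has no increasing subsequence of length $d+1$.
\end{cor}

\begin{proof}
By the Robinson--Schensted correspondence and transposition, the second probability is $\pi(j,m)=v_j(j+2m)\,j!\,2^mm!/(j+2m)!$. Equation \eqref{eqn:odd} becomes
\[
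\bigl(2m+j(d+1-j)\bigr)\pi(j,m)=j(d+1-j)\,\pi(j-1,m)+2m\,\pi(j+1,m-1).
\]
With $\pi(0,0)=1$ and $\pi(d+1,m)=0$, this is the first-step equation of the queue.
\end{proof}

\section{The recurrence}

\subsection{The operator $L_d$}
Let $\vt=t\,d/dt$. Define operators by $P_{-1}=0$, $P_0=1$ and
\begin{equation}\label{eqn:P}
P_{p+1}=\bigl(\vt+b_p-(d-4p)t\bigr)P_p-c_pP_{p-1},
\end{equation}
where $b_p=\frac12\binom{d-2p}{2}+\frac12\binom{2p}{2}$ and $c_p=\frac14\binom{2p}{2}\binom{d-2p+2}{2}$. Write
\[
L_d=P_{k+1}=\sum_{m=0}^{k+1}t^mq_m(\vt).
\]
If $t$ and $\vt$ both have degree one, then $L_d$ has degree $k+1$ and leading form $\prod_{p=0}^k(\vt-(d-4p)t)$. In particular, $\deg q_m\le k+1-m$.

\begin{pro}\label{pro:L}
We have $L_dY_d=0$ and $q_0(\vt)=\prod_{j=0}^k\bigl(\vt+j(d-j)\bigr)$.
\end{pro}

\begin{proof}
Let $\Phi=\sum_{j,n}v_j(n)a^{d-j}b^jt^n/n!$. By \eqref{eqn:odd},
\[
(\vt+ab\,\partial_a\partial_b)\Phi=t(b\,\partial_a+a\,\partial_b)\Phi .
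\]
Substitute $a=x+y$ and $b=x-y$. Then
\[
ab\,\partial_a\partial_b=\tfrac14(x^2-y^2)(\partial_x^2-\partial_y^2),\qquad
b\,\partial_a+a\,\partial_b=x\partial_x-y\partial_y .
\]
Let $W_p$ be the coefficient of $x^{d-2p}y^{2p}$ in $\Phi$. Then $W_0=Y_d$, $W_{-1}=W_{k+1}=0$, and
\[
\bigl(\vt+b_p-(d-4p)t\bigr)W_p=\tfrac12\tbinom{2p+2}{2}W_{p+1}+\tfrac12\tbinom{d-2p+2}{2}W_{p-1}.
\]
By induction, $P_pY_d=W_p\prod_{i=1}^p\frac12\binom{2i}{2}$. So $L_dY_d=0$.

At $t=0$, \eqref{eqn:P} expands the tridiagonal determinant of $\vt+ab\,\partial_a\partial_b$ on the forms of degree $d$ that are even in $y$. These are the forms symmetric in $a,b$. They have the eigenbasis $a^{d-j}b^j+a^jb^{d-j}$, $0\le j\le k$, with eigenvalues $j(d-j)$.
\end{proof}

Take the coefficient of $t^n$ in $L_dY_d=0$ and multiply by $(n-1)!$. We obtain a recurrence for $y_d$ with coefficients
\begin{equation}\label{eqn:pm}
p_0(n)=q_0(n)/n,\qquad p_m(n)=(n-1)\cdots(n-m+1)\,q_m(n-m)\quad(m\ge1).
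\end{equation}
They have degree at most $k$ and satisfy (i) and (ii) of Conjecture \ref{con:BFK}. Their coefficients of $n^k$ form the characteristic polynomial
\begin{equation}\label{eqn:char}
\prod_{p=0}^k\bigl(X-(d-4p)\bigr).
\end{equation}

\begin{exa}{\rm
For $d=3$ we have
\[
L_3=(\vt+\tfrac12+t)(\vt+\tfrac32-3t)-\tfrac34=\vt(\vt+2)-t(2\vt+3)-3t^2.
\]
This gives $(n+2)y_3(n)=(2n+1)y_3(n-1)+3(n-1)y_3(n-2)$.}
\end{exa}

\subsection{Minimality}
For $\ell=1,2$, let $\D_\ell$ be the ring of operators generated by $t^{\pm\ell}$ and $\vt$. Let $\B_k$ be the set of homogeneous polynomials of degree $k$ in $I_0,I_1$ with coefficients in $\CC[t^{\pm1}]$, and let $\B_k^+$ be its subset of even functions. The relations
\[
\vt I_0=2tI_1,\qquad \vt I_1=2tI_0-I_1,\qquad I_{m+1}=I_{m-1}-\tfrac mt I_m
\]
show that $\B_k$ is a $\D_1$-module. As observed in \cite{BG}, they also show that it contains the three determinants of section 1.1.

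\begin{lem}\label{lem:simple}
The $\D_1$-modules $\B_k$ and $e^t\B_k$ and the $\D_2$-module $\B_k^+$ are simple. They are free of rank $k+1$ over $\CC[t^{\pm1}]$, $\CC[t^{\pm1}]$ and $\CC[t^{\pm2}]$, respectively.
\end{lem}

\begin{proof}
The Bessel equation $\vt^2f=4t^2f$ has differential Galois group $SL_2$ \cite{Kolchin}. Hence $I_0,I_1$ are algebraically independent over $\CC(t)$. Moreover $\CC(t)\otimes\B_k$, being a $k$th symmetric power, is an irreducible differential module of rank $k+1$. If $N\subseteq\B_k$ is a nonzero submodule, the annihilator of $\B_k/N$ in $\CC[t^{\pm1}]$ is therefore a nonzero ideal. It is stable under $\vt$, so it contains a monomial, and $N=\B_k$.

Multiplication by $e^t$ twists the action by the automorphism $\vt\mapsto\vt+t$. Finally, $\B_k=\B_k^+\oplus t\B_k^+$, so a proper nonzero submodule $N$ of $\B_k^+$ would give one of $\B_k$, namely $N+tN$.
\end{proof}

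Let $K=\CC(n)$ and let $\sigma$ be the shift $n\mapsto n+1$. For a sequence $a$ satisfying a linear recurrence over $K$, let $M(a)$ be the $K$-span of its shifts. This is a difference module, and its dimension is the least order of a recurrence for $a$.

\begin{lem}\label{lem:Mellin}
Let $A=\sum_n a(n)t^{\ell n}/(\ell n)!$, with all $a(n)>0$, belong to one of the $\D_\ell$-modules of Lemma \ref{lem:simple}. Suppose that $A$ is annihilated by an operator $L=\sum_{m=0}^rt^{\ell m}f_m(\vt)$ that is monic of degree $k+1$ in $\vt$, with $f_0f_r\ne0$. Then $M(a)$ is simple of dimension $r$.
\end{lem}

\begin{proof}
The module $\D_\ell/\D_\ell L$ maps onto the given module. Both are free of rank $k+1$, so they are isomorphic, and $\D_\ell/\D_\ell L$ is simple. After inverting the nonzero polynomials in $\vt$, it has dimension $r$ over $\CC(\vt)$, and it is simple or zero. On coefficient sequences, $\vt$ acts as multiplication by $\ell n$ and $t^\ell$ acts as $\sigma^{-1}$. So the localized module maps onto the nonzero module $M(a(n)/(\ell n)!)$, and this map is an isomorphism. Multiplying by $(\ell n)!$ changes neither simplicity nor dimension.
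\end{proof}

Apply this to $Y_d$ and $L_d$. The leading form shows that the degree of $L_d$ in $t$ is $k+1$, unless some $d-4p$ vanishes, in which case it is $k$. This gives the least order in Theorem \ref{thm:BFK}.

It remains to prove (iii). For odd $d$, the function $e^{-t}Y_d$ is even by \eqref{eqn:Gessel}. By Lemma \ref{lem:simple}, $e^{-t}L_de^t$ is its unique monic annihilator of order $k+1$. Hence this operator is even in $t$, and modulo $t^2$,
\[
L_d\equiv e^tq_0(\vt)e^{-t}\equiv q_0(\vt)+t\bigl(q_0(\vt)-q_0(\vt+1)\bigr).
\]
So $p_1(n)=q_0(n-1)-q_0(n)$. This completes the proof of Theorem \ref{thm:BFK}.

\section{Closed formulae for the sequences}

\subsection{The even heights}
We use the standard recursion for symmetric powers \cite{BMW}. Let
\begin{equation}\label{eqn:R}
R_0=1,\qquad R_1=\vt,\qquad R_{j+1}=\vt R_j-4j(k+1-j)t^2R_{j-1}.
\end{equation}
If $\vt^2f=4t^2f$, then $R_jf^k=k(k-1)\cdots(k-j+1)f^{k-j}(\vt f)^j$ by induction. So
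\[
R=R_{k+1}=\sum_{i\ge0} t^{2i}r_i(\vt)
\]
annihilates $f^k$, and by polarization it annihilates every product of $k$ solutions. We have $r_0=\vt^{k+1}$. By Sylvester's tridiagonal determinant, the leading form of $R$ is $\prod_{p=0}^k(\vt-\xi_pt)$, where
\[
\xi_p=2k-4p .
\]

Now $I_0^k=\sum_n w_k(n)t^{2n}/(2n)!$. By Lemma \ref{lem:Mellin}, $M(w_k)$ is simple of dimension $\lceil k/2\rceil$ for $k\ge1$. The characteristic roots of its recurrence are the numbers $\xi_p^2$ with $\xi_p>0$.

The series $I_0^k$ generates $\B_k^+$. This module contains the even part of $Y_{2k}$, its odd part divided by $t$, and $\det[I_{i-j}]$. Therefore
\begin{equation}\label{eqn:same}
y_{2k}(2n),\qquad y_{2k}(2n+1),\qquad \tbinom{2n}{n}u_k(n)
\end{equation}
are nonzero elements of $M(w_k)$, and each of them generates it.

It follows that $y_d\in\E_{\rho(d)}$ for all $d$ and that $u_k\in\E_{\lceil k/2\rceil}$. For the converse it suffices to treat the sequence
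\[
a=y_d\quad(d\text{ odd}),\qquad a=w_k\quad(d\text{ even}).
\]
In both cases $M(a)$ is simple of dimension $\rho=\rho(d)$. By \eqref{eqn:char} and the above, its characteristic roots $\mu_1,\dots,\mu_\rho$ are integers with
\begin{equation}\label{eqn:roots}
|\mu_i|=c\,m_i^{\ell},\qquad (m_1,\dots,m_\rho)=(1,3,\dots,2\rho-1)\ \text{ or }\ (1,2,\dots,\rho),
\end{equation}
where $c$ is a constant and $\ell\in\{1,2\}$.

\subsection{The difference Galois group}
We recall some facts from \cite[Chapters 1 and 6]{PS}. A difference module $M$ has a Galois group $G$, a linear algebraic group whose representations correspond to the subquotients of tensor constructions on $M$. Replacing $\sigma$ by $\sigma^s$ replaces $G$ by a subgroup of finite index, which is the identity component $G^0$ when $s=[G:G^0]$. The Galois group over $\widehat K=\CC((1/n))$ is a subgroup of $G$. Finally, suppose that the companion matrix of $M$ tends, as $n\to\infty$, to an invertible matrix with distinct eigenvalues $\mu_i$. Then $\widehat K\otimes M$ is a direct sum of modules $\widehat M_i$ of rank one, on which $\sigma$ acts by a factor $\mu_i(1+O(1/n))$.

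\begin{pro}\label{pro:SL}
The Galois group $G$ of $M(a)$ contains $SL_\rho$.
\end{pro}

\begin{proof}
Assume $\rho\ge2$, and let $V$ be the representation corresponding to $M(a)$.

CLAIM: $G^0$ acts irreducibly on $V$.

Let $N\subseteq M(a)$ be a subspace stable under $\sigma^s$. By \eqref{eqn:roots} the numbers $\mu_i^s$ are distinct, so the $\widehat M_i$ are pairwise nonisomorphic as $\sigma^s$-modules. Thus $\widehat K\otimes N$ is a sum of some of them, and is stable under $\sigma$. Then $N$ is stable under $\sigma$ too, so it is $0$ or $M(a)$. The claim is proved.

The Galois group over $\widehat K$ consists of the diagonal matrices $(x_i)$ such that $\prod x_i^{j_i}=1$ whenever $\bigotimes\widehat M_i^{\otimes j_i}$ is trivial. Triviality forces $\prod\mu_i^{j_i}=1$. So for every prime $p$, with $\nu_p$ the $p$-adic valuation, $G$ contains all matrices $\operatorname{diag}(x^{\nu_p(\mu_i)})$, $x\in\CC^*$. By Bertrand's postulate, the largest prime $p\le m_\rho$ divides exactly one $m_i$. Consequently $\mathfrak h=\operatorname{Lie}G+\CC I$ contains an idempotent of rank one, with image $\CC v$ and kernel $W$, say.

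The adjoint action of this idempotent splits $\mathfrak h$ as $\mathfrak h_{-1}\oplus\mathfrak h_0\oplus\mathfrak h_1$, where $\mathfrak h_{-1}\subseteq\operatorname{Hom}(\CC v,W)$ and $\mathfrak h_1\subseteq\operatorname{Hom}(W,\CC v)$. The subspace $\CC v+\mathfrak h_{-1}v$ is $\mathfrak h$-stable, so the first inclusion is an equality. The same argument in $V^*$ shows that the second one is. These two spaces generate $\mathfrak{sl}(V)$.
\end{proof}

\begin{lem}\label{lem:class}
If $b\in\E_r$, then $M(b)$ is finite-dimensional, and every nonabelian composition factor of the Lie algebra of its Galois group has dimension at most $r^2-1$.
\end{lem}

\begin{proof}
This is clear for a solution of a recurrence of order at most $r$. The property passes to subquotients, direct sums and tensor products of modules. Indeed, the group of any such module is a quotient of a subgroup of a product of the given groups that projects onto each factor. This handles sums and products of sequences.

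Operation (E1) extends the module by a trivial one, which changes the group only by a unipotent kernel. For (E2), the new module is a subquotient of $(M(b),\sigma^s)$, up to an affine change of $n$. For (E3), the new module, viewed under $\sigma^s$, is a sum of $s$ copies of $M(b)$, again up to affine changes of $n$. Passing from $\sigma$ to $\sigma^s$ does not change the Lie algebra.
\end{proof}

If $a\in\E_r$, then Proposition \ref{pro:SL} and Lemma \ref{lem:class} give $\rho^2-1\le r^2-1$. Together with \eqref{eqn:same}, this proves Theorem \ref{thm:sequence}.

\section{Closed formulae for the generating functions}

\subsection{The Green function}
Let $\LL$ be the Laplace transform $t^n\mapsto n!\,\xi^{-n-1}$, and put $\partial=d/d\xi$. It turns multiplication by $t$ into $-\partial$, and $\vt$ into the operator $T\phi=-(\xi\phi)'$. On series without constant term it turns $d/dt$ into multiplication by $\xi$. We have
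\[
\LL(I_0^k)=g_k,\qquad \LL Y_d=\sum_n y_d(n)\xi^{-n-1},\qquad \LL(e^{-t}Y_d)(\xi)=(\LL Y_d)(\xi+1).
\]

Let $Y$ be $Y_d$ for even $d$ and $e^{-t}Y_d$ for odd $d$. Both $Y$ and $I_0^k$ generate $\B_k$. So each of them, multiplied by a power of $t$, is obtained from the other by a polynomial in $t$ and $\vt$. Hence each of $\LL Y$ and $g_k$ is obtained from the other by a differential operator followed by repeated integration. The two assertions of Theorem \ref{thm:function} are therefore equivalent.

The functions $g_0$ and $g_1$ are algebraic, and $g_2=\xi^{-1}{}_2F_1(\frac12,\frac12;1;16/\xi^2)$. By \cite{Joyce}, $g_3$ is an algebraic function times a product of two complete elliptic integrals with algebraic moduli. \emph{From now on, $k\ge4$.}

Let $\Lambda$ be the image of $t^{-1}R$ under $t\mapsto-\partial$, $d/dt\mapsto\xi$. Explicitly,
\begin{equation}\label{eqn:Lambda}
\Lambda=\xi T^k+\sum_{i\ge1}(-\partial)^{2i-1}r_i(T).
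\end{equation}
Since $RI_0^k=0$ and $\vt^kI_0^k$ has no constant term, $\Lambda g_k=0$. A \emph{pseudo-reflection} is an invertible matrix that differs from the identity by a matrix of rank one.

\begin{lem}\label{lem:Lambda}
The operator $\Lambda$ is Fuchsian of order $k$, with singular points $\xi_0,\dots,\xi_k$ and $\infty$.
\begin{enumerate}
\item[(i)] At $\infty$ all exponents equal $1$, and the local monodromy is unipotent with a single Jordan block.
\item[(ii)] At $\xi_p$ the exponents are $0,1,\dots,k-2$ and $k/2-1$, and there are $k-1$ independent holomorphic solutions. The local monodromy is a pseudo-reflection, of order two if $k$ is odd.
\item[(iii)] The monodromy preserves a nondegenerate bilinear form.
\end{enumerate}
\end{lem}

\begin{proof}
Write $t^{-1}R=t^kA(d/dt)+t^{k-1}B(d/dt)+\cdots$, where $A(X)=\prod_p(X-\xi_p)$. Then
\[
(-1)^k\Lambda=\partial^kA(\xi)-\partial^{k-1}B(\xi)+\cdots .
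\]
At $\infty$ the term $\xi T^k$ of \eqref{eqn:Lambda} dominates, and $T\xi^{-s}=(s-1)\xi^{-s}$. This gives (i).

The Bessel equation has formal solutions $e^{\pm2t}t^{-1/2}(1+O(1/t))$. So $R$ has a formal solution $e^{\xi_pt}t^{-k/2}(1+O(1/t))$, which forces $B(\xi_p)=\frac k2A'(\xi_p)$. The indicial polynomial of $\Lambda$ at $\xi_p$ is therefore proportional to
\[
(s+1-k/2)\,s(s-1)\cdots(s-k+2).
\]
At a simple zero of the leading coefficient there are always $k-1$ independent holomorphic solutions, by Pochhammer's lemma \cite[Section 2]{BH}. The remaining solution has leading term $\tau^{k/2-1}$ for odd $k$ and $\tau^{k/2-1}\log\tau$ for even $k$, where $\tau=\xi-\xi_p$. This proves (ii).

The coefficients in \eqref{eqn:R} are symmetric under $j\mapsto k+1-j$. So the anti-automorphism that fixes $t$ and negates $\vt$ sends $R$ to $(-1)^{k+1}R$. That is, $r_i(-X-2i)=(-1)^{k+1}r_i(X)$. The formal adjoint of $T$ is $-1-T$, and we have $T\partial=\partial(T+1)$ and $(T+1)\xi=\xi T$. It follows term by term that the adjoint of $\Lambda$ is $(-1)^k\Lambda$. This implies (iii).
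\end{proof}

\subsection{Wronskians}
Consider a Fuchsian equation of order $m$ on a compact Riemann surface $\Sigma$, with real exponents $\epsilon_1(c)\le\dots\le\epsilon_m(c)$ at each point $c$. Its \emph{gap vector} at $c$ consists of the differences $\epsilon_{j+1}(c)-\epsilon_j(c)$. For $0\le s\le m$, define
\[
\delta_s=\sum_{c\in\Sigma}\Bigl(\epsilon_1(c)+\dots+\epsilon_s(c)-\binom s2\Bigr)+\binom s2\chi(\Sigma),
\]
where $\chi$ is the Euler characteristic. Then $\delta_0=0$, and $\delta_m=0$ is the Fuchs relation. We call the equation \emph{positive} if $\delta_s>0$ for $0<s<m$.

Pulling back by a covering multiplies the exponents by the ramification index. By the Riemann--Hurwitz formula, it multiplies $\delta_s$ by the degree. For $\Lambda$, Lemma \ref{lem:Lambda} gives
\begin{equation}\label{eqn:delta}
\delta_s(\Lambda)=\binom{s+1}{2}+(k+1)\min\Bigl(0,\frac k2-s\Bigr)=\binom{\min(s,k-s)+1}{2}.
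\end{equation}
So $\Lambda$ is positive.

\begin{lem}\label{lem:Wronski}
Take two such equations on $\Sigma$, with invariants $\delta$ and $\delta'$. Let $\Omega\ne0$ be a linear combination of products of a Wronskian of $s$ solutions of the first equation and a Wronskian of $s'$ solutions of the second. If continuation along every loop multiplies $\Omega$ by a constant, then $\delta_s+\delta'_{s'}\le0$.
\end{lem}

\begin{proof}
Intrinsically, $\Omega$ is a multivalued differential of weight $w=\binom s2+\binom{s'}2$. In a local coordinate $\tau$ at $c$, it is a power of $\tau$ times a holomorphic unit. By the residue theorem for its logarithmic derivative, these powers add up to $-w\chi(\Sigma)$. On the other hand, expanding in a Frobenius basis shows that a Wronskian of $s$ solutions is
\[
O\bigl(|\tau|^{\epsilon_1(c)+\dots+\epsilon_s(c)-\binom s2}\bigr)
\]
up to a power of $\log\tau$. This bounds the real part of each power from below. Summing over $c$ gives the inequality.
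\end{proof}

\begin{lem}\label{lem:unique}
Let $y$ and $Z$ be column vectors of fundamental solutions of two positive equations of order $m$ on $\Sigma$. Suppose that their monodromy matrices along every loop are proportional. Then $Z=hy$ for a scalar function $h$. The two equations have the same gap vectors and the same numbers $\delta_s$.
\end{lem}

\begin{proof}
Work over the meromorphic functions on a small disc. Let $i$ be least such that $Z$ lies in the span of $y,y',\dots,y^{(i-1)}$. Suppose that $i\ge2$, and put $s=m-i+1$. For $0\le j<s$, the vector $Z^{(j)}$ lies in the span of $y,\dots,y^{(i-1+j)}$, with nonzero last coefficient. Hence
\[
\Omega=\det\bigl(y,\dots,y^{(m-s-1)},Z,\dots,Z^{(s-1)}\bigr)\ne0 .
\]
By Laplace expansion, Lemma \ref{lem:Wronski} applies to $\Omega$ and contradicts positivity. So $Z=hy$.

At each point the exponents are the growth rates of the solutions, so multiplication by $h$ shifts all of them by one number. These shifts add up to zero by the Fuchs relation.
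\end{proof}

We now find the differential Galois group of $\Lambda$, which is the Zariski closure of its monodromy group. We use the following result \cite[Proposition 6.4]{BH}: a connected irreducible algebraic subgroup of $SL(V)$ that is normalized by a pseudo-reflection is $SL(V)$, $Sp(V)$ or $SO(V)$.

\begin{pro}\label{pro:group}
The identity component $G^0$ of the Galois group of $\Lambda$ is $Sp_k$ for even $k$ and $SO_k$ for odd $k$.
\end{pro}

\begin{proof}
An invariant space of solutions of dimension $s$, $0<s<k$, would have a Wronskian contradicting Lemma \ref{lem:Wronski} with $s'=0$. So the group is irreducible, and $G^0$ acts semisimply. As $G^0$ contains a unipotent element with a single Jordan block, it acts irreducibly. By Lemma \ref{lem:Lambda}(ii), (iii) and the result just quoted, $G^0$ is $Sp_k$ or $SO_k$. An orthogonal group in even dimension has no unipotent element with a single block.
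\end{proof}

Let $S$ be the quotient of $G^0$ by its center. It is a simple group of type $B$ or $C$ and of rank at least two.

\subsection{Reduction to one hypergeometric equation}
We need these facts about the equation of ${}_mF_{m-1}$; see \cite{BH} and \cite[Chapter 3]{Katz}.
\begin{enumerate}
\item[(F1)] It is Fuchsian with singular points $0,1,\infty$. Its exponents $\beta_j$ at $0$ and $\alpha_j$ at $\infty$ are arbitrary, if we allow multiplication of the solutions by a power of $z$. At $1$ the exponents are $0,\dots,m-2$ and $\gamma=m-1-\sum\alpha_j-\sum\beta_j$, and there are $m-1$ independent holomorphic solutions.
\item[(F2)] It is irreducible if and only if no $\alpha_i+\beta_j$ is an integer. In that case the local monodromy at $1$ is a pseudo-reflection, and the monodromy depends only on the $\alpha_j,\beta_j$ modulo $\ZZ$. In general, the composition factors have order one or are irreducible hypergeometric equations.
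\item[(F3)] For an irreducible equation, one of the following holds. The identity component of its Galois group is abelian; or its derived group is $SL_m$, $Sp_m$ or $SO_m$; or the equation becomes, after a substitution $z\mapsto z^j$, a direct sum of hypergeometric equations of lower order in constant multiples of $z$.
\end{enumerate}

\begin{lem}\label{lem:reduce}
Suppose that $g_k$ is hypergeometrically expressible. Then there are an irreducible equation $H$ of type ${}_mF_{m-1}$ and nonconstant meromorphic functions $\xi,z$ on a compact Riemann surface $\Sigma$ with the following properties. The identity component of the Galois group of $H$ has derived group $Sp_m$ or $SO_m$, with adjoint group $S$. The pullbacks $\xi^*\Lambda$ and $z^*H$ have the same monodromy in $S$. Either $m=k$ or $\{m,k\}=\{4,5\}$.
\end{lem}

\begin{proof}
We may perform all adjunctions (H1) first, and adjoin full sets of solutions. Choose a finite extension $F$ of $\CC(\xi)$ that contains the arguments $z$ and over which all the Galois groups involved are connected. Let $F_1$ be the compositum of the Picard--Vessiot extensions of $F$ for these hypergeometric equations.

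The group of $\Lambda$ over $F_1$ is normal in $G^0$, so it is $G^0$ or central. If it were $G^0$, it would be unchanged by the steps (H2), since $G^0$ is connected and perfect. But over the last field it fixes the nonzero solution $g_k$. So it is central, and the subextension with group $S$ of the Picard--Vessiot extension of $\Lambda$ lies in $F_1$.

A homomorphism from a subgroup of a finite direct product onto $S$ factors through one of the projections. Otherwise the kernel of each projection would map onto $S$, and so would the iterated commutator of these kernels, which is trivial. Hence the subextension with group $S$ lies in the extension of a single hypergeometric equation $H$, with argument $z$.

Suppose that $H$ is confluent, so that it has no singular point in $\CC^*$. Its group becomes connected on an unramified covering of $\CC^*$, which is again $\CC^*$. There the adjoint representation of $S$ defines a connection with group $S$. This connection is regular singular, because over $F$ it is a construction on $\Lambda$. Its group is then the closure of a cyclic monodromy group, a contradiction.

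So $H$ has type ${}_mF_{m-1}$. The map to $S$ kills the unipotent radical. Using (F2), (F3) and the remark on direct products repeatedly, and enlarging $F$ if necessary, we may assume that $H$ is irreducible with derived group $SL_m$, $Sp_m$ or $SO_m$. Among these groups, the only coincidence of Lie algebras involving the type of $S$ is $\mathfrak{sp}_4\cong\mathfrak{so}_5$. Take $\Sigma$ to be the surface with function field $F$.
\end{proof}

\subsection{Comparison of the exponents}
We derive a contradiction from the conclusion of Lemma \ref{lem:reduce}.

\smallskip
Case I. $k=5$ and $m=4$. The local monodromy of $H$ at $1$ is a pseudo-reflection normalizing $Sp_4$, hence a transvection. Its nonzero powers have Jordan type $(2,2,1)$ in the five-dimensional representation. However, every local monodromy of $\xi^*\Lambda$ has finite order or a single Jordan block. This is a contradiction.

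\smallskip
In the other cases we first normalize $H$. At a point over $\xi=\infty$, the local monodromy of $z^*H$ has a single Jordan block. Such a point lies over $z=0$ or $z=\infty$, and the local monodromy of $H$ there has a single block as well. After replacing $z$ by $1/z$ if necessary and multiplying the solutions by a power of $z$, we may take all $\beta_j=0$, by (F2).

The eigenvalues of all local monodromies of $\Lambda$ are $\pm1$. Hence the differences $\alpha_i-\alpha_j$ and the number $\gamma$ are rational, and so are the $\alpha_j$. By (F2), we may assume
\[
0<\alpha_1\le\dots\le\alpha_m<1 .
\]
For $0<s<m$ we then have
\begin{equation}\label{eqn:deltaH}
\delta_s(H)=\alpha_1+\dots+\alpha_s+\min\Bigl(0,\;m-s-\sum_j\alpha_j\Bigr).
\end{equation}
This is $\sum_{j\le s}\alpha_j$ or $\sum_{j>s}(1-\alpha_j)$, so $H$ is positive. Since $-1<\gamma<m-1$ and $m\ge4$, we also have:
\begin{enumerate}
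\item[($*$)] the gaps of $H$ at $z=1$ are not all equal, the largest is $1$, and at most one is zero.
\end{enumerate}

\smallskip
Case II. $k=4$ and $m=5$. Consider the Wronskians of pairs of solutions of $\Lambda$. The invariant alternating form gives a single-valued linear combination of them. It vanishes by Lemma \ref{lem:Wronski}, as $\delta_2(\Lambda)>0$. So these Wronskians are the solutions of a Fuchsian equation $\Lambda_2$ of order five, whose monodromy is the five-dimensional representation of $Sp_4$.

At an ordinary point of $\Lambda$, the exponents of $\Lambda_2$ are $0,1,2,3,4$. At $\xi_p$, the solutions of $\Lambda$ have leading terms $1,\tau,\tau\log\tau,\tau^2$. Their Wronskians have leading terms $1,\log\tau,\tau,\tau^2,\tau^2\log\tau$, so the exponents are $0,0,1,2,2$. At $\infty$ all exponents are $3$. Thus $(\delta_1,\dots,\delta_4)=(3,2,2,3)$, and $\Lambda_2$ is positive.

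By Lemma \ref{lem:unique}, $\xi^*\Lambda_2$ and $z^*H$ have the same gap vectors. Those of the former are multiples of $(1,1,1,1)$ or $(0,1,1,0)$. This contradicts ($*$) at a point over $z=1$.

\smallskip
Case III. $m=k$. Lemma \ref{lem:unique} applies to $\xi^*\Lambda$ and $z^*H$. Their solutions agree up to a common factor. At each point of $\Sigma$, the gap vectors of $\Lambda$ and $H$, multiplied by the ramification indices of $\xi$ and $z$, are equal.

The gap vector of $\Lambda$ is zero at $\infty$. At a finite point, its first entry and its largest entry are both $1$. The sum of its entries is $k-1$ at an ordinary point and $k-2$ at $\xi_p$.

By ($*$), every point over $z=1$ lies over some $\xi_p$. Comparing the largest gaps shows that $H$ at $1$ and $\Lambda$ at $\xi_p$ have the same gap vector. Hence $\gamma=k/2-1$ and $\sum\alpha_j=k/2$.

Let $\eta=\deg\xi/\deg z$. Then $\delta_s(H)=\eta\,\delta_s(\Lambda)$. Taking $s=1,2,k-1$ in \eqref{eqn:delta} and \eqref{eqn:deltaH}, we get
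\[
\alpha_1=\eta,\qquad\alpha_2=2\eta,\qquad\alpha_k=1-\eta .
\]
The first gap of $H$ at $\infty$ is $\eta\ne0$. So its gap vector there is $\eta$ times a gap vector of $\Lambda$ at a finite point. Adding the gaps gives $1-2\eta=(k-1)\eta$ or $1-2\eta=(k-2)\eta$. Thus $N=1/\eta$ is an integer, equal to $k+1$ or $k$.

Put $u=z^{-1/N}$, and enlarge $\Sigma$ so that $u$ is single-valued. Let $H'$ be the pullback of $H$ to the $u$-line, with the solutions divided by $u$. At each finite point, $H'$ has the exponents that $\Lambda$ has at an ordinary point or at a point $\xi_p$. At $u=\infty$ its gaps vanish. In particular, $u$ is finite at a point of $\Sigma$ exactly when $\xi$ is.

CLAIM: $u$ is an affine function of $\xi$.

At a finite point, each of $\Lambda$ and $H'$ has two holomorphic solutions $\phi_1,\phi_2$ that decay faster than all others. Precisely, along a ray, $\phi_1/\phi\to0$ for every solution $\phi\notin\CC\phi_1$, and $\phi_2/\phi\to0$ for every solution $\phi\notin\CC\phi_1+\CC\phi_2$. Their orders are $k-1,k-2$ in the ordinary case and $k-2,k-3$ in the other. Here we use $k\ge4$: the solution with leading term $\tau^{k/2-1}$ or $\tau^{k/2-1}\log\tau$ decays more slowly than $\tau^{k-3}$. For $H'$ at $u=0$, the two solutions come from Frobenius series $z^{-\alpha_j}f(1/z)$ with $N\alpha_j$ an integer, so they are holomorphic too.

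The spaces $\CC\phi_1$ and $\CC\phi_1+\CC\phi_2$ are characterized by ratios of solutions, so they correspond under multiplication by the common factor. Therefore $\phi_1/\phi_2$ is a local coordinate both on the $\xi$-line and on the $u$-line. It follows that every branch of the algebraic function $u(\xi)$ is holomorphic with nonzero derivative at every finite point. So $u$ is a polynomial in $\xi$ whose derivative has no zero. The claim is proved.

The $N$th roots of unity in the $u$-line lie over $z=1$, so they are images of points $\xi_p$. These points are real. By the claim, the $N\ge4$ roots of unity lie on a straight line, which is absurd.

\smallskip
Hence $g_k$ is not hypergeometrically expressible for $k\ge4$. This proves Theorem \ref{thm:function}.

\section{Concluding remarks}
The tableaux of every bounded height are counted by the paths of Theorem \ref{thm:formula}. Theorems \ref{thm:sequence} and \ref{thm:function} show that, in the two senses considered here, closed formulae exist only for finitely many heights.

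One kind of formula is not covered: a definite sum $\sum_iF(n,i)$ of a hypergeometric term with arbitrarily many factorials. Such sums do occur beyond $d=5$. The coefficients of $I_0$ and $I_0^2$ are hypergeometric, so $w_3$ and $w_4$ are single sums. By \eqref{eqn:same}, for $d=6,8$ and each parity of $n$, the number $y_d(n)$ is a combination of two single sums with rational function coefficients. Theorem \ref{thm:sequence} shows that any formula by single sums must involve one that satisfies no recurrence of order less than $\rho(d)$. We have not proved that single sums are impossible for large $d$.

It would also be desirable to prove \eqref{eqn:odd} by a bijection, for example on the colored Motzkin paths of \cite{EFHH}.

\end{document}
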